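\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\lra}{\longrightarrow}
\newcommand{\sw}{\leftrightarrow}

\begin{document}
\title{The Aomoto trilogarithm and three Pl\"ucker monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Summary}. We give a short proof of Goncharov's theorem relating the Aomoto trilogarithm to the classical one through a map of weight three motivic complexes. Compatibility with the coproduct is reduced to the identity $PQR\cdot(P^2/QR)=P^3$ for the three monomials of a Pl\"ucker relation. Vanishing on flat tetrahedra is reduced to a table with four rows, the last of which is Kummer's equation.

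\section{Introduction}

The polylogarithm $Li_n(z)=\sum_{k\ge1}z^k/k^n$ is the integral of a logarithmic $n$-form over a real $n$-simplex. Aomoto [A] let the form and the simplex vary independently. To two simplices $L,M$ in $\mathbb{CP}^n$ without common faces he attached the integral
$$
\Lambda_n(L;M)=\int_{\Delta_M}\omega_L ,
$$
where $\omega_L$ has logarithmic poles along $L$ and $\Delta_M$ generates $H_n(\mathbb{CP}^n,M)$. The formal properties of these integrals define the scissors congruence groups $A_n(F)$ of a field $F$ and their coproduct $\nu$ ([BMS], [BGSV]).

The case $n=2$ was reduced to the dilogarithm in [BGSV]. For $n=3$ Goncharov [G] wrote down an explicit map $a_3=\frac16a_3'-\frac13a_3''$ from pairs of tetrahedra to the trilogarithm group $B_3(F)$. His main result ([G], Theorems 3.2 and 3.3) says that $a_3$ intertwines $\nu$ with the differential $\delta_3$ of $B_3(F)$, and that it kills the scissors congruence relations. These are Theorems \ref{A} and \ref{B} below, with the same map and the same constants.

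The proof in [G] has three substantial parts, and we replace each of them.

1) It quotes a formula for $\delta_3r_3$, where $r_3$ is the generalized cross-ratio. In the appendix to [G3] that formula is obtained with the help of the rational invariance of $K_3^{\rm ind}$. We get it from two five term relations.

2) It compares $\delta_3a_3$ with $\nu$ by finding the coefficient of each type of determinant. We show that $\delta_3a_3'$, $\delta_3a_3''$ and $\nu$ are alternations of one and the same cross-ratio, tensored with $PQR$, $P^2/QR$ and $P$ respectively. No coefficients have to be compared.

3) For flat tetrahedra it uses an identity for four lines and four points, together with a lemma which Gangl proved by expanding $r_3$ in full. We do not need the identity. We prove the lemma by sorting the terms of $r_3$ according to the perfect matchings of six points.

Several ingredients are borrowed. Lemma \ref{sym} follows the argument of [G], Lemma 3.5. Proposition \ref{col} is Gangl's lemma ([G], Lemma 3.7), and the reduction to a special configuration and the appeal to Kummer's equation come from there. The description of a triple ratio as a cross-ratio is Goncharov's ([G2], [G3]). Five term relations on a line cut by other lines of the configuration also appear in the study of the 40-term trilogarithm equation ([GGSVV], [V]). We do not use the more recent descriptions of Aomoto polylogarithms by iterated integrals [CGR], or of $B_3(F)$ by Steinberg modules [KRS].

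The setting is that of the proof in [G]. We work modulo torsion, we allow degenerate seven term relations, and the two tetrahedra are in general position with respect to each other. Other admissible pairs are treated neither in [G] nor here; for them see Zhao [Z]. We do not discuss the applications to weight four.

\section{Pairs of simplices and polylogarithmic complexes}

{\bf 1. Conventions}. All groups are tensored with $\Q$, so signs in $F^*$ play no role. Points of a projective space are lifted to vectors, and $\Delta$ denotes the determinant. The symbol $(x|y_1,\dots,y_k)$ means the projection of the $y_i$ from $x$; its determinants are $\Delta(x,\dots)$.

$\Alt_k$ is the signed sum over all permutations of $k$ points. $\Alt$ without an index is the signed sum over permutations of the $l$'s and, separately, of the $m$'s. We write $f\equiv g$ if $f$ and $g$ have the same alternation. An expression fixed by an odd permutation is $\equiv0$. This happens if it omits two of the $m$'s, or if it is a projection from two of the $l$'s.

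\medskip
{\bf 2. The scissors congruence relations}. As in [G], a simplex in $\PP^n(F)$ is recorded by $n+1$ points. Let $L=(l_0,\dots,l_n)$ and $M=(m_0,\dots,m_n)$, and let $L_i$, $M_j$ be these tuples with $l_i$, $m_j$ removed. Call $(L;M)$ {\it transversal} if every determinant containing both $l$'s and $m$'s is nonzero. Call it {\it generic} if also $\Delta(L)\Delta(M)\ne0$. The group $A_n^0(F)$ is generated by projective classes of transversal pairs, with the following relations among such pairs.

\smallskip
1) {\it Nondegeneracy}: $(L;M)=0$ if $\Delta(L)=0$ or $\Delta(M)=0$.

2) {\it Skew symmetry} in $L$ and in $M$.

3) {\it Additivity}: $\sum_i(-1)^i(l_0,\dots,\hat l_i,\dots,l_{n+1};M)=0$, and likewise in $M$.

4) {\it Dual additivity}: $\sum_i(-1)^i(l_i|l_0,\dots,\hat l_i,\dots,l_{n+1};M)=0$ for points of $\PP^{n+1}$, and likewise in $M$.

\smallskip
Identify the weight one group with $F^*$ by the cross-ratio
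$$
r(x_1,x_2,x_3,x_4)=\frac{\Delta(x_1,x_3)\Delta(x_2,x_4)}{\Delta(x_1,x_4)\Delta(x_2,x_3)} .
$$
For a generic pair in $\PP^3$ put $e_{ij}=(l_i|L_i;M_j)$ and $y_{ij}=\Delta(l_i,M_j)$. The $(2,1)$ component of the coproduct of [BMS], [BGSV] is
\begin{equation}\label{nu}
\nu_{2,1}(L;M)=\sum_{i,j=0}^3(-1)^{i+j}e_{ij}\otimes\frac{y_{i0}y_{0j}}{y_{00}y_{ij}}
=-\sum_{i,j=0}^3(-1)^{i+j}e_{ij}\otimes y_{ij}.
\end{equation}
The first expression is the definition. The second ([G], Proposition 2.3) follows because the rows and columns of the matrix $((-1)^{i+j}e_{ij})$ add up to zero, by 3) and 4). The component $\nu_{1,2}$ is given by the same formulas with $e_{ij}=(m_j|L_i;M_j)$, $y_{ij}=\Delta(m_j,L_i)$ and the tensor factors interchanged.

\medskip
{\bf 3. The groups $B_2(F)$ and $B_3(F)$}. The group $B_2(F)$ is generated by symbols $\{x\}_2$, $x\in\PP^1(F)$, which vanish for $x=0,1,\infty$. Writing $[x_1x_2x_3x_4]=\{r(x_1,x_2,x_3,x_4)\}_2$, the relations are
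$$
\sum_{i=1}^5(-1)^i[x_1\dots\hat x_i\dots x_5]=0 .
$$
The symbol $[x_1x_2x_3x_4]$ is skew symmetric [S]. Hence the five term relation also holds when two of the points coincide.

The triple ratio and the generalized cross-ratio of six points in $\PP^2$ are
$$
T(x_1,\dots,x_6)=\frac{\Delta_{124}\Delta_{235}\Delta_{316}}{\Delta_{125}\Delta_{236}\Delta_{314}},
\qquad r_3=\frac1{15}\Alt_6\{T\}_3 ,
$$
where $\Delta_{ijk}=\Delta(x_i,x_j,x_k)$. The group $B_3(F)$ is generated by symbols $\{x\}_3$, $x\in\PP^1(F)$. The relations are $\{0\}_3=\{\infty\}_3=0$, $\{x^{-1}\}_3=\{x\}_3$, the seven term relation
$$
\sum_{i=1}^7(-1)^ir_3(x_1,\dots,\hat x_i,\dots,x_7)=0,
$$
and Kummer's equation: for $x,y\in F^*\setminus\{1\}$ and $k=(1-y)/(1-x)$,
\begin{multline}\label{K}
\{xy\}_3+\{x/y\}_3-2\{x\}_3-2\{y\}_3+2\{1\}_3\\
=2\bigl(\{k\}_3+\{-k/y\}_3+\{-xk\}_3+\{xk/y\}_3\bigr)-\{xk^2/y\}_3 .
\end{multline}
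The differential is $\delta_3:B_3(F)\to B_2(F)\otimes F^*$, $\{x\}_3\mapsto\{x\}_2\otimes x$.

As in the remark in s.~3.2 of [G], the seven term relation is imposed for degenerate configurations too. There $r_3=0$ if four of the points are collinear. In the other cases we meet, $r_3$ is the limit value: deform the points generically over $F(\varepsilon)$ and put $\varepsilon=0$ in each triple ratio. We need only two kinds of degenerate seven term relations: those with exactly one collinear triple, and the one in the proof of Proposition \ref{col}. The proof in [G] uses both kinds as well.

\section{The map of complexes}

{\bf 1. The triple ratio as a cross-ratio}. Write the six points as $(u,v,w,u',v',w')$. Let $U,V,W$ denote the lines $uu'$, $vv'$, $ww'$, and also linear forms defining them. Put
$$
\alpha=W\cap U,\qquad \beta=W\cap V,\qquad \gamma=W\cap uv .
$$
Then
\begin{equation}\label{T}
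T=-\frac{U(v)V(w)W(u)}{U(w)V(u)W(v)}=r(w,\gamma,\beta,\alpha).
\end{equation}
The first equality is the definition. For the second, let $w$ move along $W$. The middle expression has its zero at $\beta$ and its pole at $\alpha$, and it equals $1$ at $\gamma=W(v)u-W(u)v$.

A permutation of the three pairs $(u,u')$, $(v,v')$, $(w,w')$ is an even permutation of the six points. The cyclic ones preserve $T$, and the others invert it. Set
$$
D(x|y_1,y_2,y_3,y_4)=[x|y_1y_2y_3y_4]\otimes\prod_{i<j}\Delta(x,y_i,y_j).
$$

\begin{lemma}\label{del}
For six generic points, $\delta_3r_3=-\frac1{12}\Alt_6D(x_1|x_2,x_3,x_4,x_5)$.
\end{lemma}

{\bf Proof}. Write $i$ for $x_i$, and let $\equiv$ refer to $\Alt_6$. The permutations of the three pairs act transitively on the six determinants in $T$, so
$$
\{T\}_2\otimes T\equiv6\,\{T\}_2\otimes\Delta_{124}.
$$
By (\ref{T}), the five term relation for the points $6,3,\gamma,\beta,\alpha$ of $W$ reads
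$$
\{T\}_2-\{T\}_2\big|_{3\sw6}=[3\,6\,\beta\,\alpha]-[3\,6\,\gamma\,\alpha]+[3\,6\,\gamma\,\beta]
=[3\,6\,\beta\,\alpha]-[1|3624]+[2|3615].
$$
Tensor this with $\Delta_{124}$. The first term on the right is fixed by $1\sw4$, so it is $\equiv0$. Apply $3\sw4$, $5\sw6$ to the second term and $1\sw2$, $3\sw4$ to the third. This gives
$$
2\,\{T\}_2\otimes\Delta_{124}\equiv-\bigl([1|2345]+[1|2456]\bigr)\otimes\Delta_{123}.
$$
The five term relation
$$
[1|2456]-[1|3456]=[1|2356]-[1|2346]+[1|2345]
$$
shows that $2[1|2456]\otimes\Delta_{123}\equiv3[1|2345]\otimes\Delta_{123}$. Therefore
$$
\{T\}_2\otimes T\equiv-\tfrac{15}2\,[1|2345]\otimes\Delta_{123}\equiv-\tfrac{15}{12}\,D(1|2,3,4,5).\qquad\square
$$

\medskip
{\bf 2. The maps $a_2$ and $a_3$}. For two triples of points on a line set
$$
\mu_3(x_1,x_2,x_3;y_1,y_2,y_3)=-\tfrac12\Alt_{(x)(y)}\{r(x_1,y_1,x_2,y_2)\}_3 ,
$$
where the two triples are alternated separately. The maps of [BGSV] and [G] are
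\begin{align*}
a_2&=\sum(-1)^{i+j}[l_i|L_i,M_j]=\tfrac14\Alt\,[l_0|l_1l_2m_1m_2],\\
a_3'&=\sum(-1)^{i+j}r_3(l_i|L_i,M_j)=\tfrac1{36}\Alt\, r_3(l_0|l_1,l_2,l_3,m_1,m_2,m_3),\\
a_3''&=\sum(-1)^{i+j}\mu_3(l_im_j|L_i;M_j)=-\tfrac12\Alt\,\{r(l_0m_0|l_1,m_1,l_2,m_2)\}_3,\\
a_3&=\tfrac16a_3'-\tfrac13a_3''.
\end{align*}

\begin{lemma}\label{sym}
For generic pairs $a_2(M;L)=-a_2(L;M)$. For transversal pairs $a_3(M;L)=a_3(L;M)$.
\end{lemma}

{\bf Proof}. The symmetry of $a_3''$ is visible. Let $c$ be the function $[x_1x_2x_3x_4]$ if $n=2$, and $r_3$ if $n=3$. It satisfies the $(2n+1)$-term relation. We first check the dual relation $\sum(-1)^ic(x_i|\dots\hat x_i\dots)=0$ for $2n+1$ points of $\PP^n$.

Given $2n$ points of $\PP^{n-1}$, take the first $n$ as a basis, and let $(t_{ij})$ be the matrix of the others. Then
$$
r=\frac{t_{12}t_{21}}{t_{11}t_{22}},\qquad T=\frac{t_{12}t_{23}t_{31}}{t_{21}t_{32}t_{13}} .
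$$
Gale duality exchanges the two halves of the configuration and transposes the matrix. So it multiplies $c$ by $(-1)^n$. It also turns projection from a point into omission of that point, and the dual relation follows.

Now apply the relation to $(l_0|l_1,\dots,l_n,M)$ and the dual relation to $(l_1,\dots,l_n,M)$. Each of these configurations has at most one vanishing determinant. We obtain
\begin{align*}
n\,c(l_0|l_2,\dots,l_n,M)+(-1)^n(n+1)\,c(l_0|L_0,M_0)&\equiv0,\\
n\,c(l_1|l_2,\dots,l_n,M)+(-1)^n(n+1)\,c(m_0|L_0,M_0)&\equiv0.
\end{align*}
The first terms differ by $l_0\sw l_1$, so they cancel on adding. Thus
$$
c(l_0|L_0,M_0)\equiv-c(m_0|L_0,M_0)=(-1)^{n+1}c(m_0|M_0,L_0).\qquad\square
$$

\medskip
{\bf 3. Compatibility with the coproduct}. Let $\tilde A_3^0$ be freely generated by the generic pairs of tetrahedra. Define $a_2\wedge a_1$ by $e\otimes y+y'\otimes e'\mapsto a_2(e)\otimes y-a_2(e')\otimes y'$.

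\begin{theorem}\label{A}
One has $\delta_3\circ a_3=(a_2\wedge a_1)\circ\nu$ in the diagram
$$
\begin{array}{ccc}
\tilde A_3^0&\stackrel{\nu}{\lra}&A_2^0\otimes F^*\ \oplus\ F^*\otimes A_2^0\\[3pt]
\downarrow a_3&&\downarrow a_2\wedge a_1\\[3pt]
B_3(F)&\stackrel{\delta_3}{\lra}&B_2(F)\otimes F^* .
\end{array}
$$
\end{theorem}

{\bf Proof}. Project $l_1,l_2,m_1,m_2$ from the line $l_0m_0$. Write $(xy)=\Delta(l_0,m_0,x,y)$, and put
$$
z=[l_0m_0|l_1l_2m_1m_2],
$$
$$
P=(l_1l_2)(m_1m_2),\qquad Q=(l_1m_1)(l_2m_2),\qquad R=(l_1m_2)(l_2m_1).
$$
We claim that
\begin{align}
\delta_3a_3'&=-\tfrac12\Alt\,(z\otimes PQR),\label{s1}\\
\delta_3a_3''&=\tfrac14\Alt\,(z\otimes P^2/QR),\label{s2}\\
(a_2\wedge a_1)\nu&=-\tfrac14\Alt\,(z\otimes P).\label{s3}
\end{align}
The theorem follows, because (\ref{s1}) and (\ref{s2}) give $\delta_3a_3=-\frac1{12}\Alt\,(z\otimes P^3)$.

{\it Step} 1. By Lemma \ref{del}, $\delta_3r_3(l_0|L_0,M_0)$ is $-2$ times a signed sum of $30$ terms $D$. Each term is specified by a center of projection and an omitted point. If the center is an $l$, the term is a projection from two $l$'s. If the omitted point is an $m$, the term omits two $m$'s. Such terms are $\equiv0$.

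The remaining nine terms have the same alternation. One of them comes from the odd arrangement $(m_1,l_1,l_2,m_2,m_3,l_3)$. Shifting the four $m$'s cyclically, we see that it is
$$
-D(l_0m_1|l_1,l_2,m_2,m_3)\equiv D(l_0m_0|l_1,l_2,m_1,m_2)=z\otimes PQR .
$$
Since $-2\cdot9/36=-1/2$, we get (\ref{s1}).

{\it Step} 2. The cross-ratio in $a_3''$ equals $\pm P/R$, and its class in $B_2(F)$ is $-z$. So $\delta_3a_3''=\frac12\Alt\,(z\otimes P/R)$. The transposition $l_1\sw l_2$ shows that $z\otimes R\equiv z\otimes Q$. This gives (\ref{s2}).

{\it Step} 3. By (\ref{nu}), its analogue for $\nu_{1,2}$, and Lemma \ref{sym},
$$
(a_2\wedge a_1)\nu=\tfrac1{36}\Alt\Bigl(a_2(m_0|L_0;M_0)\otimes\Delta(m_0,L_0)+a_2(l_0|M_0;L_0)\otimes\Delta(l_0,M_0)\Bigr).
$$
The first summand is
$$
\equiv9\,[m_0l_1|l_2l_3m_2m_3]\otimes\Delta(m_0,l_1,l_2,l_3)\equiv-9\,z\otimes(l_1l_2),
$$
where we shifted the four $l$'s and the three points $m_1,m_2,m_3$ cyclically. Exchanging the letters $l$ and $m$ preserves $z$, so the second summand is $\equiv-9\,z\otimes(m_1m_2)$. This gives (\ref{s3}). $\square$

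\medskip
{\bf Remark}. This explains the coefficients of $a_3'$ and $a_3''$. Their ratio is the one that cancels $QR$.

\medskip
{\bf 4. Three collinear points}. For four points on a line put $\langle ab;cd\rangle=\{r(a,b,c,d)\}_3$. This depends only on the splitting into two unordered pairs.

\begin{proposition}\label{col}
Let $x_1,x_2,x_3,m_1,m_2,m_3$ be points of $\PP^2$ whose only collinear triple is $x_1,x_2,x_3$, lying on a line $\ell$. Let $n_i$ be the point where $\ell$ meets the side of the triangle $m_1m_2m_3$ opposite to $m_i$. Then
$$
r_3(x_1,x_2,x_3,m_1,m_2,m_3)=2\mu_3(x_1,x_2,x_3;n_1,n_2,n_3).
$$
\end{proposition}

{\bf Proof}. {\it Step} 1. Put $o=n_1$. In the seven term relation for $(o,x_1,x_2,x_3,m_1,m_2,m_3)$, three terms have four collinear points and vanish. So the left side, as a function $f$ of the collinear triple, satisfies
$$
f(x_1,x_2,x_3)=f(o,x_2,x_3)-f(o,x_1,x_3)+f(o,x_1,x_2).
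$$
The right side does too, since each term of $\mu_3$ omits one of the $x$'s. Hence we may assume $x_1=o$.

Rename the six points $(o,a,b,s,c,d)$. The collinear triples are now $o,a,b$ and $o,c,d$. From here on all cross-ratios are taken after projection from $s$. Under this projection $(n_1,n_2,n_3)$ becomes $(o,d,c)$.

Let $G$ be the group of order $8$ generated by $a\sw b$, by $c\sw d$, and by the double transposition $a\sw c$, $b\sw d$. It preserves the set of collinear triples. Let $\Sigma$ be the signed sum over $G$, and put
$$
\xi=\Sigma\langle ac;bd\rangle,\qquad \eta=\Sigma\langle oa;bc\rangle .
$$
Sort the $36$ terms of $\mu_3$ by the number of occurrences of $o$. Those with two occurrences are $0$ or $\pm\{1\}_3$, and they cancel under $a\sw b$. The four terms with none and the sixteen with one give
\begin{equation}\label{mu}
2\mu_3(o,a,b;o,d,c)=\tfrac12\xi+2\eta .
\end{equation}

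{\it Step} 2. Write each of the $15$ perfect matchings of the six points as $(uu'|vv'|ww')$, with $(u,v,w,u',v',w')$ an even permutation of $(o,a,b,s,c,d)$. Let $\theta$ be the alternation of $\{T\}_3$ over $u\sw u'$, $v\sw v'$ and $w\sw w'$, a sum of eight terms. Permuting the pairs does not change $\{T\}_3$, so
$$
r_3=\tfrac25\sum_{\rm matchings}\theta .
$$
The group $G$ has four orbits on the matchings. We claim the following values.
$$
\begin{array}{c|c|l|c}
\text{matching}&\text{orbit size}&\hfil\theta&\Sigma\theta\\ \hline
(os|ab|dc)&1&0&0\\
(sb|cd|oa)&4&\langle ob;ad\rangle-\langle ob;ac\rangle&2\eta\\
(sc|db|oa)&8&\langle oa;bc\rangle+\langle od;bc\rangle-\langle ad;bc\rangle-\{1\}_3&2\eta+\xi\\
(ac|bd|os)&2&2\bigl(\langle oa;bc\rangle+\langle ob;ad\rangle+\langle oc;ad\rangle&8\eta+\xi\\
&&\qquad{}+\langle od;bc\rangle\bigr)-\langle ad;bc\rangle&
\end{array}
$$
An orbit of size $N$ contributes $\frac N8\Sigma\theta$. So the table gives $r_3=\frac25\bigl(5\eta+\frac54\xi\bigr)$, which agrees with (\ref{mu}).

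{\it Step} 3. We verify the rows with (\ref{T}), which says that $\{T\}_3=\langle\alpha\beta;w\gamma\rangle$.

In the first row the three lines pass through $o$. This is the only row containing terms of the form $0/0$. The exchange $w\sw w'$ multiplies $T$ by $r(w',w,\beta,\alpha)$, which tends to $1$ since $\alpha$ and $\beta$ both tend to $o$. So the terms cancel in pairs, for every deformation.

In the second row $\alpha=b$ and $\beta=o$. The terms with $u=b$ or $w=o$ vanish. In the other two, $u=s$, $w=a$ and $\gamma=v$.

In the third row $\alpha=c$ and $\beta=b$. The terms with $v=b$ vanish. For $v=d$ we have $\gamma=d$ if $u=s$, and $\gamma=o$ if $u=c$.

For the last row choose coordinates in which
$$
o=(1,0,0),\quad s=(0,0,1),\quad a=(a,1,0),\quad b=(b,1,0),\quad c=(c,1,1),\quad d=(d,1,1).
$$
The projection from $s$ then sends $o,a,b,c,d$ to $\infty,a,b,c,d$. The three lines are
$$
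U=t_1-at_2+(a-c)t_3,\qquad V=t_1-bt_2+(b-d)t_3,\qquad W=t_2 .
$$
Put $x=\frac{c-d}{a-b}$ and $y=\frac{b-d}{a-c}$. The triple ratio is the product of $-U(v)/V(u)$ and $V(w)/U(w)$. The first factor equals $1,1,x,x^{-1}$ for $(u,v)=(a,b),(c,d),(a,d),(c,b)$. The second equals $1,y$ for $w=o,s$. Thus $\theta$ is exactly the left side of (\ref{K}). Here $k=\frac{a-b}{a-c}$, and the five arguments on the right side of (\ref{K}) are
$$
\frac{a-b}{a-c},\quad\frac{a-b}{d-b},\quad\frac{d-c}{a-c},\quad\frac{c-d}{b-d},\quad\frac{(a-b)(c-d)}{(a-c)(b-d)} .
$$
These are the five cross-ratios in the table.

This argument excludes only the case $a+d=b+c$, where $x=y=1$. Then $\theta=0$, while the entry of the table is $4\{k\}_3+4\{-k\}_3-\{k^2\}_3$. It vanishes by (\ref{K}) with both variables equal to $\frac{a-b}{a-c}$. $\square$

\medskip
{\bf 5. The map $a_3$ respects the relations}.

\begin{theorem}\label{B}
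The map $a_3$ kills the relations 1)--4), and so defines a homomorphism $A_3^0(F)\to B_3(F)$.
\end{theorem}

{\bf Proof}. Projective invariance and skew symmetry are built into the formula. Every term of $a_3$ omits one of the $m$'s, which gives additivity in $M$. Every term is a projection from one of the $l$'s, which gives dual additivity in $L$. By Lemma \ref{sym} the other two relations of types 3) and 4) follow. By the same lemma it suffices to check 1) when $L$ lies in a plane $H$.

Let $n_{jk}$ be the point where the line $m_jm_k$ meets $H$. Proposition \ref{col}, applied after projection from $l_0$, gives
$$
a_3'=-\Alt\,\{r(l_0|l_1,n_{23},l_2,n_{13})\}_3 ,
$$
where the cross-ratio is taken in the pencil of lines of $H$ through $l_0$. On the other hand, projecting from $m_0$ onto $H$ gives
$$
a_3''=-\tfrac12\Alt\,\{r(l_0|l_1,n_{01},l_2,n_{02})\}_3 .
$$
The even permutation $m_0\sw m_3$, $m_1\sw m_2$ carries one cross-ratio to the other. So $a_3'=2a_3''$, that is, $a_3=0$. $\square$

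\medskip
{\bf 6. The Aomoto trilogarithm}. We end with the standard passage from Theorem \ref{A} to $\Lambda_3$ itself, in the language of Hodge structures. Let ${\cal L}_\bullet$ be the Lie coalgebra of framed Hodge--Tate structures modulo products. We recall three known facts.

a) A generic pair defines a skew symmetric element $\Lambda_n^{\cal H}(L;M)\in{\cal L}_n$. With the cycles suitably oriented, $\Lambda_1^{\cal H}=\log r$, the cobracket is induced by $\nu$, and $\Lambda_2^{\cal H}=-Li_2^{\cal H}\circ a_2$ ([BGSV]).

b) The element $Li_3^{\cal H}(x)$ has cobracket $Li_2^{\cal H}(x)\wedge\log x$, and $Li_2^{\cal H}$ factors through $B_2(\mathbb C)$ ([BD], [BGSV]).

c) A linear combination of framed variations over a connected complex manifold, with values in ${\cal L}_3$ and with zero cobracket, is constant. This follows from Griffiths transversality; see [BD], [G4].

\begin{corollary}
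For a generic pair in $\mathbb{CP}^3$ at which no triple ratio in $a_3$ equals $1$, one has $\Lambda_3^{\cal H}(L;M)=-Li_3^{\cal H}(a_3(L;M))$ in ${\cal L}_3$.
\end{corollary}

{\bf Proof}. By a), b) and Theorem \ref{A} the two sides have the same cobracket. Such pairs form a connected manifold, so by c) the difference is constant. It changes sign under $l_0\sw l_1$, so it is zero. $\square$

\medskip
This is the Hodge version of Theorem 3.9 of [G]. The sign depends on the orientation of $\Delta_M$.

\bigskip\noindent
{\bf REFERENCES}
\begin{itemize}
\item[{[A]}] Aomoto K.: {\it Addition theorem of Abel type for hyperlogarithms}, Nagoya Math. J. 88 (1982), 55--71.
\item[{[BD]}] Beilinson A., Deligne P.: {\it Interpr\'etation motivique de la conjecture de Zagier reliant polylogarithmes et r\'egulateurs}, Proc. Sympos. Pure Math. 55, part 2 (1994).
\item[{[BGSV]}] Beilinson A., Goncharov A., Schechtman V., Varchenko A.: {\it Aomoto dilogarithms, mixed Hodge structures and motivic cohomology of pairs of triangles on the plane}, The Grothendieck Festschrift I, Birkh\"auser, 1990, 135--172.
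\item[{[BMS]}] Beilinson A., MacPherson R., Schechtman V.: {\it Notes on motivic cohomology}, Duke Math. J. 54 (1987), 679--710.
\item[{[CGR]}] Charlton S., Gangl H., Radchenko D.: {\it Explicit formulas for Grassmannian polylogarithms}, arXiv:1909.13869.
\item[{[GGSVV]}] Golden J., Goncharov A., Spradlin M., Vergu C., Volovich A.: {\it Motivic amplitudes and cluster coordinates}, arXiv:1305.1617, Appendix B.
\item[{[G]}] Goncharov A.: {\it Geometry of the trilogarithm and the motivic Lie algebra of a field}, in Regulators in Analysis, Geometry and Number Theory, Birkh\"auser, 2000; arXiv:math/0011168.
\item[{[G2]}] Goncharov A.: {\it Polylogarithms and motivic Galois groups}, Proc. Sympos. Pure Math. 55, part 2 (1994), 43--96.
\item[{[G3]}] Goncharov A.: {\it Deninger's conjecture on $L$-functions of elliptic curves at $s=3$}, J. Math. Sci. 81 (1996), 2631--2656; arXiv:alg-geom/9512016.
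\item[{[G4]}] Goncharov A.: {\it Volumes of hyperbolic manifolds and mixed Tate motives}, J. Amer. Math. Soc. 12 (1999), 569--618.
\item[{[KRS]}] Kupers A., Rudenko D., Sierra I.: {\it The Goncharov Lie coalgebra of a field}, arXiv:2606.23863.
\item[{[S]}] Suslin A.: {\it $K_3$ of a field, and the Bloch group}, Proc. Steklov Inst. Math. 183 (1991), 217--239.
\item[{[V]}] Vergu C.: {\it Polylogarithm identities, cluster algebras and the ${\cal N}=4$ supersymmetric theory}, arXiv:1512.08113.
\item[{[Z]}] Zhao J.: {\it Motivic complexes of weight three and pairs of simplices in projective 3-space}, Adv. Math. 161 (2001), 141--208.
\end{itemize}
\end{document}
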